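# Exact Order of the Soft Covering Lemma for Classical-Quantum Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the expected relative entropy and the expected trace distance of a random i.i.d. code in soft covering over a memoryless classical-quantum channel, at every rate above the mutual information. Under a moment condition, the input alphabet is arbitrary and the output may have a continuous classical part and an infinite-dimensional quantum part. Yassaee obtained these orders for classical channels, while for quantum outputs the known results stop at the exponent. The classical pre-factors do not carry over: noncommutativity has the same effect as multiplying the number of codewords by $\sqrt n$. The proofs start from two-sided one-shot bounds with universal constants, which hold without any assumption on the channel.

## I. Introduction

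Error exponents of problems with quantum outputs are usually obtained in one of two ways.

1. The first is pinching, which plays the role of the method of types. It makes the problem classical, at the price of a polynomial factor whose degree depends on the dimension.
2. The second uses interpolation or trace inequalities, and is the counterpart of Gallager's approach. It gives dimension-free upper bounds with a constant pre-factor.

Neither is accurate enough, by itself, to find the exact order of an exponentially small quantity.

For the classical soft covering lemma [1]–[3], the exact exponents of the i.i.d. ensemble were found in [4], [5]. Yassaee [6] then found the exact order under relative entropy and total variation. For classical-quantum channels, achievable exponents are given in [7], [8] for the relative entropy and in [9] for the trace distance. Cheng, Gao, Li and Qiu [10] recently proved that the exponent of [9] is exact for finite alphabets and finite dimension. Exact exponents for Rényi divergences of order at least two are in [11]. To our knowledge, the pre-factors have not been determined for noncommuting outputs.

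This paper determines them for both measures, in a setting that includes the channels of [6] and of [10]. We do not determine the leading constants. Two devices are borrowed: the Nussbaum–Szkoła distribution [12], which gives sharp asymptotics in the direct regime of quantum hypothesis testing [13], and the rounding of a spectrum on a logarithmic scale [14]. The main new steps are a fourth-moment Fourier estimate, which produces the extra factor $\sqrt n$, and a rank argument showing that this factor is exact.

Section II states the problem and Section III presents the results. Section IV proves the ensemble converse, and Section V proves the achievability.

## II. Notations and Definitions

Logarithms are natural. The output system consists of a $\sigma$-finite measure space $(\mathcal Y,\mu)$ and a separable Hilbert space $\mathcal H$. An *operator* is a measurable family $A=(A(y))_{y\in\mathcal Y}$ of operators on $\mathcal H$. Products and functions of operators are taken for each $y$, and $\operatorname{Tr}A=\int\operatorname{tr}A(y)\,d\mu$. A *state* is a positive operator of unit trace.

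A *channel* is a jointly measurable family of states $(W_x)$, with input $X\sim P_X$. It is classical if $\dim\mathcal H=1$. Let $\sigma=\mathbb EW_X$. We discard the kernel of each $\sigma(y)$, so that $\sigma$ is injective. We usually omit the subscript $X$ and write
$$\langle A\rangle=\mathbb E\operatorname{Tr}A_X,\qquad \|A\|_p=\langle|A|^p\rangle^{1/p}.$$
The constants in $\lesssim,\gtrsim,\asymp$ depend only on the channel, $P_X$ and the rate.

**Definition 1 (Relative entropy).** For positive operators, $D(A\|B)=\operatorname{Tr}[A(\log A-\log B)-A+B]$. The mutual information is $I=\mathbb ED(W\|\sigma)$.

**Definition 2 (Sandwiched $\alpha$-informations).** Let $\alpha>1$ and $s=1-1/\alpha$. For an injective state $\tau$, let
$$S_\alpha(\tau)=\|\tau^{-s/2}W\tau^{-s/2}\|_\alpha .$$
This means $\|A\|_\alpha$ if $W=\tau^{s/2}A\tau^{s/2}$, and $\infty$ if there is no such $A$. Put
$$J_\alpha=\tfrac1s\log S_\alpha(\sigma),\qquad I_\alpha=\tfrac1s\log\inf_\tau S_\alpha(\tau),\qquad I_1=J_1=I .$$

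We have $I\le I_\alpha\le J_\alpha$. If $J_\alpha$ is finite for some $\alpha>1$, then $J_\alpha\to I$ as $\alpha\downarrow1$ [15]. For a classical channel with information density $\imath$, $(\alpha-1)J_\alpha=\log\mathbb Ee^{(\alpha-1)\imath(X;Y)}$, and $I_\alpha$ is the $\alpha$-mutual information used in [6].

**Definition 3 (Tilted channel).** If $S=S_\alpha(\tau)<\infty$, define $\omega_x\ge0$ by
$$W_x=S\,\tau^{s/2}\omega_x^{1-s}\tau^{s/2}.\tag{1}$$
Then $\langle\omega\rangle=1$.

Besides Hölder's inequality, data processing, joint convexity of $D$ and the Berry–Esseen theorem, we use the following facts.

- **(F1)** [16] $\operatorname{Tr}(BAB)^p\le\operatorname{Tr}B^pA^pB^p$ for $A,B\ge0$ and $p\ge1$. When $B$ is a negative power of $\tau$, this is applied to spectral truncations of $B$, followed by monotone convergence.
- **(F2)** [17] For bounded $Y$, the map $A\mapsto\operatorname{Tr}Y^*A^{1/2}YA^{1/2}$ is concave on positive trace-class operators.
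- **(F3)** [18] If finite-rank projections $P$ increase to the identity, then $D(PAP\|PBP)$ increases to $D(A\|B)$.
- **(F4)** [19] If a real random variable $\xi$ is not constant, then $|\mathbb Ee^{iu\xi}|\le e^{-cu^2}$ for $|u|\le\delta$, for some $c,\delta>0$. Moreover, a sum of $n$ independent copies of $\xi$ lies in any given unit interval with probability $O(n^{-1/2})$, uniformly in the interval.

### A. Problem Statement

Draw $X(1),\dots,X(M)$ independently from $P_X$, and let $\overline W=\frac1M\sum_mW_{X(m)}$. We study
$$\mathsf L=\mathbb ED(\overline W\|\sigma),\qquad \mathsf V=\tfrac12\mathbb E\operatorname{Tr}|\overline W-\sigma| .$$
For $n$ uses of the channel, with input distribution $P_X^{\otimes n}$ and $M=\lceil e^{nR}\rceil$, we write $\mathsf L_n$ and $\mathsf V_n$.

## III. Exact Order of Quantum Soft Covering

### A. Two-sided one-shot bounds

Call a family $(T_x)$ of self-adjoint operators *admissible* if $-1\le T_x\le1$ and $\mathbb ET^2\le1/M$ as operators.

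**Theorem 1.** *For every channel, every $P_X$ and every $M$,*
$$\mathsf h\le\mathsf L\le2\mathsf h,\qquad \tfrac1{11}\mathsf N\le\mathsf V\le\mathsf N,$$
*where*
$$\mathsf h=M\,\mathbb ED\Big(\sigma+\frac{W-\sigma}M\,\Big\|\,\sigma\Big),\qquad \mathsf N=\sup_{T\ \mathrm{admissible}}\langle(W-\sigma)T\rangle .$$

**Remark 1.** The inequality in (2) below is the argument of [7], [8]. The bound on $\mathsf V$ is a dual form of the noncommutative $L_1$ Rosenthal inequality for independent copies (see [20]). We give a short proof with explicit constants, in the spirit of [21]. Tests with a quadratic constraint are used for privacy amplification in [22].

*Proof. Relative entropy.* Apply (F3), for each $y$, to the spectral projections of $\sigma(y)$. By monotone convergence, it suffices to treat a random positive matrix $W$ with mean $\sigma>0$. We may assume $M\ge2$ and $\mathbb E\operatorname{tr}W\log W<\infty$, since otherwise $\mathsf L=\mathsf h$. Put $\Delta=(W-\sigma)/M$ and $\rho=\sigma+\Delta$.

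The sequence $\rho_m=\mathbb E[\overline W|X(1),\dots,X(m)]$ is a martingale, so $\mathsf L=\sum_m\mathbb ED(\rho_m\|\rho_{m-1})$. Averaging over $X(1),\dots,X(m-1)$ and using joint convexity shows that each term is at least $\mathbb ED(\rho\|\sigma)$. Hence $\mathsf L\ge\mathsf h$.

In the other direction, operator concavity of the logarithm gives
$$\begin{aligned}\mathsf L=\mathbb E\operatorname{tr}W_{X(1)}(\log\overline W-\log\sigma)&\le\mathbb E\operatorname{tr}W(\log\rho-\log\sigma)\\&=\mathsf h+(M-1)\,\mathbb ED(\sigma\|\rho).\end{aligned}\tag{2}$$
For $A>0$ and self-adjoint $B$, let
$$\gamma_A(B)=\int_0^\infty\operatorname{tr}\big[B(A+z)^{-1}B(A+z)^{-1}\big]dz .$$
This is the second derivative of $\operatorname{tr}A\log A$ in the direction $B$. As a function of $A$, it is nonincreasing and homogeneous of degree $-1$. With $q(u)=\gamma_{\sigma+u\Delta}(\Delta)$, Taylor's formula gives
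$$D(\rho\|\sigma)=\int_0^1(1-u)q(u)\,du,\qquad D(\sigma\|\rho)=\int_0^1u\,q(u)\,du .$$
The function $\tilde q(u)=(1-u/M)q(u)=\gamma_{\sigma+uW/(M-u)}(\Delta)$ is nonincreasing. Therefore
$$(1-\tfrac1M)D(\sigma\|\rho)\le\int_0^1u\,\tilde q\,du\le\int_0^1(1-u)\,\tilde q\,du\le D(\rho\|\sigma),$$
and (2) yields $\mathsf L\le2\mathsf h$.

*Trace distance.* Let $F=W-\sigma$, and let $U$ be the projection onto the positive part of $\overline W-\sigma$. The family $T_x=\mathbb E[U|X(m)=x]-\mathbb EU$ does not depend on $m$, and $\mathsf V=\langle FT\rangle$. It is admissible, because
$$0\le\mathbb E\Big(U-\sum_mT_{X(m)}\Big)^2=\mathbb EU^2-M\,\mathbb ET^2 .$$
Thus $\mathsf V\le\mathsf N$.

Now let $T$ be any admissible family. For contractions $A,B$ not depending on $x$, the self-adjoint part of $Y=ATB$ is admissible, since its square is at most $(Y^*Y+YY^*)/2$. Hence, for all bounded $A,B$,
$$|\operatorname{Re}\langle FATB\rangle|\le\|A\|_\infty\|B\|_\infty\mathsf N.\tag{3}$$
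With independent uniform signs $\epsilon_m$, define the unitaries
$$U_m=\big(1-T_{X(m)}^2/4\big)^{1/2}+i\epsilon_mT_{X(m)}/2 .$$
Their mean $\Phi$ satisfies $1-\frac1{4M}\le\Phi\le1$. By independence,
$$\mathbb E\operatorname{Tr}[\epsilon_mF_{X(m)}U_1\cdots U_M]=\tfrac i2\langle F\Phi^{m-1}T\Phi^{M-m}\rangle .$$
Write
$$\Phi^{m-1}T\Phi^{M-m}=T-(1-\Phi^{m-1})T\Phi^{M-m}-T(1-\Phi^{M-m}).$$
The norms of the two bracketed factors sum to at most $1/4$. Symmetrization and (3) now give
$$4\mathsf V\ge\frac1M\mathbb E\operatorname{Tr}\Big|\sum_m\epsilon_mF_{X(m)}\Big|\ge\frac12\Big(\langle FT\rangle-\frac{\mathsf N}4\Big).$$
Taking the supremum over $T$ gives $\mathsf V\ge3\mathsf N/32$. ∎

### B. Exact order under relative entropy

From now on we assume, as in [6], that $R>I>0$ and that $J_\beta<\infty$ for some $\beta>1$. The maxima below are then positive, so their maximizers exceed $1$.

**Theorem 2.** *Let $\alpha$ attain*
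$$\mathsf E=\max_{1\le\alpha\le2}(\alpha-1)(R-J_\alpha),$$
*and assume that $J_\beta<\infty$ for some $\beta>\alpha$. Let $b=0$ if $W_X$ commutes with $\sigma$ almost surely, and $b=1$ otherwise. Then*
$$\mathsf L_n\asymp\begin{cases}n^{-\frac{1+b(\alpha-1)}2}\,e^{-n\mathsf E},&\alpha<2,\\ n^{-b/2}\,e^{-n\mathsf E},&\alpha=2.\end{cases}$$

### C. Exact order under trace distance

The following lemma is known in finite dimension [23]. Appendix A proves it in our setting.

**Lemma 1.** *If $I_\alpha<\infty$, then $S_\alpha(\tau)$ has a minimizer. For every minimizer $\tau$, the tilted channel satisfies $\mathbb E\omega=\tau$.*

**Definition 4.** The tilted channel is *singular* if there is a positive self-adjoint operator $\Lambda$, not depending on $x$, such that $\Lambda\omega_X=\omega_X^2$ almost surely.

In words, the nonzero eigenvalues of $\omega_x$ can be measured without knowing $x$. For a classical channel, this is the condition $\operatorname{Var}[\imath(X;Y)|Y]=0$ of [6].

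**Theorem 3.** *Let $\alpha$ attain*
$$\mathsf E=\max_{1\le\alpha\le2}\frac{\alpha-1}\alpha(R-I_\alpha),$$
*and assume that $I_\beta<\infty$ for some $\beta>\alpha$. Let $s=1-1/\alpha$, and let $\tau$ minimize $S_\alpha$. Let $a=1$ if the tilted channel is singular, and $a=0$ otherwise. Let $b=0$ if $W_X$ commutes with $\tau$ almost surely, and $b=1$ otherwise. Then*
$$\mathsf V_n\asymp\begin{cases}n^{-\frac{1+s(a+b-1)}2}\,e^{-n\mathsf E},&\alpha<2,\\ n^{-b/4}\,e^{-n\mathsf E},&\alpha=2.\end{cases}$$

**Remark 2.** Classical channels have $b=0$, which gives the formulas of [6, Theorems 2 and 3]. In each case, the order for $b=1$ is obtained from the one for $b=0$ by replacing $M$ with $M\sqrt n$. For $\alpha<2$, the pre-factors of $\mathsf V_n$ are:

| | non-singular | singular |
|---|---|---|
| commuting | $n^{-(1-s)/2}$ | $n^{-1/2}$ |
| noncommuting | $n^{-1/2}$ | $n^{-(1+s)/2}$ |

**Remark 3.** Both new entries occur for qubits. Take two equiprobable states with Bloch vectors $(\pm v,0,u)$, where $u,v>0$. Only the maximally mixed state commutes with both. It differs from $\sigma$ and violates $\mathbb E\omega=\tau$, so $b=1$ in both theorems.

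If the two states are mixed, then $\omega_\pm$ are invertible and distinct, so $a=0$. If they are pure, the convex formulation in Appendix A provides a symmetric minimizer. Then $\omega_\pm$ have rank one and the same eigenvalue, so $a=1$.

**Remark 4.** Finiteness beyond $\alpha$ is automatic for finite-dimensional outputs. It is not stated in [6], whose proof differentiates at the maximizer, but it cannot be dropped even for classical channels.

Let $X$ be uniform on $[0,1)$ and let $Y=(K,\lfloor2^KX\rfloor)$, where $K\ge1$ is independent of $X$ and $\mathbb P[K=m]\propto2^{-m/4}m^{-4}$. Then $\imath=K\log2$. For large $R$, the maximizers are $\alpha-1=\frac14$ in Theorem 2 and $s=\frac14$ in Theorem 3.

Put $\xi=\imath(X^n;Y^n)-\log M$. The standard bounds $\mathsf L_n\le\mathbb E\log(1+e^\xi)$ and $\mathsf V_n\le\mathbb E\min\{1,e^{\xi/2}\}$ (see (2) and [3]) are both $O(\mathbb Ee^{\xi/4-|\xi|/8})$. After tilting by $e^{\imath/4}$, the variable $\imath$ has finite variance and mean less than $R$. By Chebyshev's inequality, both deviations are $O(n^{-1}e^{-n\mathsf E})$, which is smaller than $n^{-1/2}e^{-n\mathsf E}$.

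## IV. Exact Analysis of the Ensemble Converse

We treat the two theorems in parallel. After a change of measure, we reduce the converse to finding one block-diagonal test. We construct such tests for $\alpha<2$ and for $\alpha=2$, and then evaluate them separately for the two measures.

### A. Change of measure

For Theorem 2, let $\tau=\sigma$ and $r=R+\mathsf E$. For Theorem 3, let $\tau$ be the minimizer and $r=R$. Let $s$, $S$ and $\omega$ be as in (1). Then $\mathsf E$ equals $\alpha(sR-\log S)$ in the first case and $sR-\log S$ in the second.

For each $(x,y)$, take spectral decompositions $\tau=\sum_lt_le_le_l^*$ and $\omega=\sum_i\lambda_iv_iv_i^*$ with $\lambda_i>0$. Define two random variables:

- $Z$ takes the value $\log(\lambda_i/t_l)$ with weight $\lambda_i|e_l^*v_i|^2\,dP_X\,d\mu$.
- $\Theta$ takes the value $\log(t_l/t_{l'})$ with weight $|e_l^*\omega^{1/2}e_{l'}|^2\,dP_X\,d\mu$.

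The variable $\Theta$ is symmetric, and by (1) it is constant exactly when $b=0$. Its characteristic function is
$$\psi(u)=\langle\omega^{1/2}\tau^{iu}\omega^{1/2}\tau^{-iu}\rangle=\|\omega^{1/4}\tau^{iu}\omega^{1/4}\|_2^2.\tag{4}$$
We also use the following quantity, which is multiplicative under tensor products:
$$\chi(B)=\|\tau^{-1/4}B\tau^{-1/4}\|_2^2=\mathbb E\int\sum_{l,l'}\frac{|e_l^*Be_{l'}|^2}{\sqrt{t_lt_{l'}}}\,d\mu .$$

**Lemma 2.** *$Z$ has a finite moment generating function near the origin, and $\mathbb EZ\le r$. If $\alpha<2$, then $\mathbb EZ=r$. If $\mathbb EZ=r$, then $Z$ is not constant.*

The proof is in Appendix B.

In the rest of Sections IV and V, the symbols $W,\sigma,\tau,\omega$ denote $n$-fold tensor products. Thus (1) holds with $S^n$, and $Z,\Theta$ become sums $Z_n,\Theta_n$ of $n$ independent copies. Let $\Gamma_n$ be the order claimed in the theorem under consideration. Define a threshold $z_n$ as follows.

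| | $\alpha<2$ | $\alpha=2$ |
|---|---|---|
| Theorem 2 | $S^ne^{(1-s)z_n}=Mn^{b/2}$ | $S^ne^{z_n/2}=M$ |
| Theorem 3 | $e^{z_n}=Mn^{(a+b-1)/2}$ | $e^{z_n}=Mn^{-b/2}$ |

Substitution shows that $z_n=nr+O(\log n)$ in all cases, and that
$$\Gamma_n\asymp S^ne^{-sz_n}n^{-1/2}\qquad\text{if }\alpha<2.\tag{5}$$
We have $\mathsf E\le R-I$ in Theorem 2 and $\mathsf E\le(R-I)/2$ in Theorem 3. Hence terms of order $M^{-1}$ and $M^{-1/2}$, respectively, are $o(\Gamma_n)$.

### B. Reduction to block-diagonal tests

For $j\in\mathbb Z$, let $P_j$ and $Q_j$ be the spectral projections of $\tau$ and $\omega$ on $[e^j,e^{j+1})$. They have finite rank for almost every $(x,y)$. Put
$$\hat\tau=\sum_je^jP_j,\qquad\mathcal P(A)=\sum_jP_jAP_j,\qquad\hat W=S^n\hat\tau^s\mathcal P(\omega^{1-s}).$$
Then $\hat\tau\le\tau\le e\hat\tau$. An operator fixed by $\mathcal P$ is called *block-diagonal*. Such operators commute with $\hat\tau$.

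Let $T$ be block-diagonal with $0\le T\le1$. Set $T'=CTC$, where $C=(\hat\tau\tau^{-1})^{s/2}\le1$. By (1),
$$0\le T'\le1,\qquad T'^2\le CT^2C,\qquad\langle WT'\rangle=\langle\hat WT\rangle.\tag{6}$$

**Lemma 3.** *Let $T$ be as above. If $\tau=\sigma$, then for $0<\varepsilon\le1$,*
$$\mathsf L_n\ge\tfrac\varepsilon2\langle\hat WT\rangle-6\varepsilon^2M\langle\hat\tau T^2\rangle-\tfrac1{4M}.\tag{7}$$
*If $\mathbb ET^2\le\ell/M$ with $\ell\ge1$, then*
$$11\,\mathsf V_n\ge\ell^{-1/2}\langle\hat WT\rangle-M^{-1/2}.\tag{8}$$

*Proof.* For $p,q>0$ and real $g$,
$$p\log\frac pq-p+q\ge\frac{(p-q)^2}{2(p+q)}\ge(p-q)g-\frac{p+q}2g^2 .$$
Measuring $Y=\varepsilon T'$ therefore gives $D(\rho\|\sigma)\ge\operatorname{Tr}(\rho-\sigma)Y-\frac12\operatorname{Tr}(\rho+\sigma)Y^2$. Take $\rho=\sigma+(W-\sigma)/M$ and use $Y^2\le Y\le MY^2+\frac1{4M}$. This yields
$$\mathsf h\ge\tfrac12\langle WY\rangle-2M\langle\sigma Y^2\rangle-\tfrac1{4M},$$
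and (7) follows from Theorem 1 and (6). For (8), note that $\ell^{-1/2}T'$ is admissible, and that $|\langle\sigma Y\rangle|\le M^{-1/2}$ for every admissible $Y$. ∎

### C. Construction of the tests

Let $p_k=\sum_j\langle P_j\,\omega Q_{j+k}\rangle$. This is the distribution of $\lfloor\log\lambda_i\rfloor-\lfloor\log t_l\rfloor$, which differs from $Z_n$ by less than one. Lemma 2 has two consequences for large $n$.

- **(P1)** If $\alpha<2$, there is an integer $k=z_n+O(1)$ with $p_k\asymp n^{-1/2}$. Indeed, by the Berry–Esseen theorem, an interval around $z_n$ of large enough constant length has probability $\gtrsim n^{-1/2}$. The upper bound is (F4).
- **(P2)** If $\alpha=2$, there are $O(\sqrt n)$ integers $k\le z_n-1$ whose total mass is $\gtrsim1$. This follows from Chebyshev's inequality if $\mathbb EZ<r$, and from the central limit theorem if $\mathbb EZ=r$.

**Lemma 4.** *For any $n\ge1$ and $k\in\mathbb Z$, let $G=\sum_jP_jQ_{j+k}P_j$, and let $T$ be the support projection of $G$. Then*
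$$\langle\hat\tau T\rangle\le e^{-k},\qquad\text{and}\qquad\langle\hat\tau T\rangle\le e^{-k}p_k\quad\text{if }b=0.\tag{9}$$
*If a block-diagonal projection $\Pi$ satisfies*
$$\langle\hat\tau(1-\Pi)G\rangle\le e^{-k}p_k/(4e),\tag{10}$$
*then*
$$\langle\hat W\,\Pi T\Pi\rangle\ge S^ne^{-sk}p_k/(4e).\tag{11}$$
*Finally, if $\mathbb E\omega=\tau$, then $\mathbb EG\le e^{1-k}$.*

*Proof.* The $j$-th block of $T$ has rank at most $\operatorname{tr}Q_{j+k}$. Hence $\langle\hat\tau T\rangle\le\sum_je^j\langle Q_{j+k}\rangle\le e^{-k}$. From the definition of $p_k$,
$$e^{-k-1}p_k\le\langle\hat\tau G\rangle\le e^{-k}p_k .$$
If $b=0$, then $T=G$, which completes (9).

For $c>0$ and every $j$, we have $\omega^c\ge e^{c(j+k)}Q_{j+k}$. Thus $\mathcal P(\omega^c)\ge e^{ck}\hat\tau^cG$. Taking $c=1$ gives the last claim. Taking $c=1-s$ gives $\hat W\ge S^ne^{(1-s)k}\hat\tau G$.

Let $A=(\hat\tau G)^{1/2}$, so that $TA=A$. By (10),
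$$\langle\hat\tau G\,\Pi T\Pi\rangle^{1/2}=\|T\Pi A\|_2\ge\|A\|_2-\|(1-\Pi)A\|_2\ge\tfrac12(e^{-k-1}p_k)^{1/2}.$$
This proves (11). ∎

**Lemma 5.** *Let $\alpha=2$, $Y=e^{-z_n/2}\hat\tau^{-1/2}\mathcal P(\omega^{1/2})$ and $T=\min\{Y,1\}$. Then*
$$\hat W\ge S^ne^{z_n/2}\hat\tau T,\qquad\langle\hat\tau T^2\rangle\gtrsim e^{-z_n}n^{-b/2}.$$

*Proof.* The first claim holds because $\hat W=S^ne^{z_n/2}\hat\tau Y$. For the second, put
$$A_j=\omega^{1/2}\sum_{k\le z_n-1}Q_{j+k},\qquad Y_0=\sum_je^{-(j+z_n)/2}P_jA_jP_j .$$
Then $0\le Y_0\le Y$ and $Y_0\le1$. In each block, the ordered eigenvalues of $Y_0$ are therefore at most those of $T$. Hence
$$\langle\hat\tau T^2\rangle\ge\langle\hat\tau Y_0^2\rangle=e^{-z_n}\sum_j\langle A_jP_jA_jP_j\rangle .$$
If $b=0$, the sum equals $\sum_{k\le z_n-1}p_k$, which is $\gtrsim1$ by (P2).

If $b=1$, expand the trace in the eigenvectors of $\omega$. All terms are nonnegative, and the diagonal ones contribute
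$$\sum_{k\le z_n-1}\mathbb E\int\sum_i\lambda_i\big(v_i^*P_{\lfloor\log\lambda_i\rfloor-k}\,v_i\big)^2d\mu\ \ge\sum_{k\le z_n-1}p_k^2\ \gtrsim\ n^{-1/2},$$
where the first step is Jensen's inequality, and the second follows from (P2) and the Cauchy–Schwarz inequality. ∎

### D. Large deviation analysis for relative entropy

**Case I: $\alpha<2$.** Take $k$ from (P1), and apply Lemma 4 with $\Pi=1$. By (5) and (11), $\langle\hat WT\rangle\gtrsim\Gamma_n$. By (9) and the definition of $z_n$,
$$M\langle\hat\tau T^2\rangle\lesssim Me^{-z_n}n^{-(1-b)/2}\asymp\Gamma_n .$$
A small constant $\varepsilon$ in (7) gives $\mathsf L_n\gtrsim\Gamma_n$.

**Case II: $\alpha=2$.** The test of Lemma 5 satisfies
$$\langle\hat WT\rangle\ge M\langle\hat\tau T^2\rangle\gtrsim S^{2n}M^{-1}n^{-b/2}\asymp\Gamma_n .$$
Taking $\varepsilon=1/24$ in (7) completes the converse of Theorem 2.

### E. Large deviation analysis for trace distance

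Inequality (8) needs an operator bound on $\mathbb ET^2$. We obtain it by removing the subspace where $\mathbb ET^2$ is large. The next lemma, proved in Appendix C, shows that little is lost.

**Lemma 6.** *Suppose that $\mathbb E\omega=\tau$.*

1. *If $a=0$, the operator $G$ of Lemma 4 satisfies $\operatorname{Tr}\hat\tau(\mathbb EG)^2\lesssim e^{-2k}/n$, uniformly in $k$.*
2. *$\operatorname{Tr}\hat\tau^{-1}\big(\mathbb E[\mathcal P(\omega^{1/2})^2]\big)^2\lesssim n^{-b}$.*

Given a test $T$, let $K=\mathbb ET^2$, and let $\Pi$ be the spectral projection of $K$ on $[0,\ell/M]$. Then $\mathbb E(\Pi T\Pi)^2\le\Pi K\Pi\le\ell/M$, so (8) applies to $\Pi T\Pi$. The constant $\ell$ is chosen last.

**Case I: $\alpha<2$.** Take $k$ from (P1) and $T$ from Lemma 4. Markov's inequality and (9) give
$$\operatorname{Tr}\hat\tau(1-\Pi)\le\frac M\ell\langle\hat\tau T\rangle\lesssim\frac{n^{-a/2}}\ell .$$
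It follows that
$$\langle\hat\tau(1-\Pi)G\rangle\lesssim\ell^{-1/2}e^{-k}n^{-1/2},$$
where

- for $a=1$ we used $\mathbb EG\le e^{1-k}$;
- for $a=0$ we used the Cauchy–Schwarz inequality and item 1 of Lemma 6.

So (10) holds for a large constant $\ell$. Then (5), (8) and (11) give $\mathsf V_n\gtrsim\Gamma_n$.

**Case II: $\alpha=2$.** Take $T$ from Lemma 5, so that $\operatorname{Tr}\hat\tau K\gtrsim1/M$. Since $T^2\le Y^2$, item 2 of Lemma 6 gives $\operatorname{Tr}\hat\tau K^2\lesssim e^{-2z_n}n^{-b}=M^{-2}$. Hence
$$\operatorname{Tr}\hat\tau(1-\Pi)K\le\frac M\ell\operatorname{Tr}\hat\tau K^2\lesssim\frac1{\ell M}.$$
Splitting $T$ into its four corners with respect to $\Pi$, we get, for a large constant $\ell$,
$$\langle\hat\tau T\Pi T\Pi\rangle\ge\operatorname{Tr}\hat\tau K-2\operatorname{Tr}\hat\tau(1-\Pi)K\gtrsim1/M .$$
Thus $\langle\hat W\Pi T\Pi\rangle\gtrsim S^ne^{z_n/2}/M\asymp\Gamma_n$. Inequality (8) completes the converse of Theorem 3.

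## V. Exact Analysis of the Achievability

### A. Decomposition of the channel

In the classical proof, the channel is split according to the value of the information density. Here we split a square root of $W$ according to the value of $Z_n$.

**Lemma 7.** *Let $\alpha<2$. There are families $B_k\ge0$, $k\in\mathbb Z$, such that, uniformly in $k$,*
$$\langle B_k\rangle\lesssim S^ne^{-sk}n^{-1/2},\qquad\chi(B_k)\lesssim S^{2n}e^{(1-2s)k}n^{-(1+b)/2}.\tag{12}$$
*For the probability vector $c_k\propto(1+|k-z_n|)^{-2}$, they satisfy $W\le\sum_kB_k/c_k$ and $\sum_k\langle B_k\rangle/c_k<\infty$.*

*Proof.* Fix a smooth $\varphi\ge0$, supported in $[-1,1]$, whose integer translates sum to one. Define
$$A_k=\sum_{l,i}\varphi\Big(\log\frac{\lambda_i}{t_l}-k\Big)\,t_l^{s/2}\lambda_i^{(1-s)/2}\,(e_l^*v_i)\,e_lv_i^*,\qquad B_k=S^nA_kA_k^*.\tag{13}$$
Then $\sum_kA_k=\tau^{s/2}\omega^{(1-s)/2}$. So (1) and the Cauchy–Schwarz inequality give $W\le\sum_kB_k/c_k$. Also
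$$\langle B_k\rangle=S^n\,\mathbb E\big[e^{-sZ_n}\varphi(Z_n-k)^2\big],$$
and (F4) gives the first bound in (12). Since $\mathbb Ee^{-Z_n}\le1$, we also have $\langle B_k\rangle\lesssim S^ne^{(1-s)k}$. These two bounds prove the summability.

Let $g(z)=e^{(1-2s)z/4}\varphi(z)=\int\hat g(u)e^{iuz}du$. Comparing coefficients shows that $\tau^{-1/4}A_k=e^{(1-2s)k/4}F$, where
$$F=\int\hat g(u)e^{-iuk}\,\tau^{-iu}\omega^{1/4+iu}\,du.\tag{14}$$
Hence $\chi(B_k)=S^{2n}e^{(1-2s)k}\|F\|_4^4$. If $b=0$, then $\|F\|_4^4=\mathbb Eg(Z_n-k)^4\lesssim n^{-1/2}$.

Let $b=1$, and take $\delta$ from (F4) for $\Theta$. Let $F_{\mathcal I}$ be the part of (14) over an interval $\mathcal I$ of length $\delta$. Expanding $\langle F_{\mathcal I}F_{\mathcal I}^*F_{\mathcal I}F_{\mathcal I}^*\rangle$ gives a fourfold integral. Apart from the scalar weights, its integrand is
$$\Big\langle\big(\omega^{1/4}\tau^{i(u_4-u_1)}\omega^{1/4}\big)\,\omega^{i(u_1-u_2)}\,\big(\omega^{1/4}\tau^{i(u_2-u_3)}\omega^{1/4}\big)\,\omega^{i(u_3-u_4)}\Big\rangle .$$
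By the Cauchy–Schwarz inequality and (4), its modulus is at most
$$\psi(u_4-u_1)^{n/2}\psi(u_2-u_3)^{n/2}\le e^{-cn[(u_4-u_1)^2+(u_2-u_3)^2]/2}.$$
Integration gives $\|F_{\mathcal I}\|_4\lesssim n^{-1/4}\sup_{\mathcal I}|\hat g|$. Since $\hat g$ is a Schwartz function, summing over a partition of $\mathbb R$ into such intervals gives $\|F\|_4\lesssim n^{-1/4}$. ∎

### B. Relative entropy

Here $\tau=\sigma$. Let
$$\gamma(B)=\mathbb E\int\sum_{l,l'}|e_l^*Be_{l'}|^2\,\frac{\log t_l-\log t_{l'}}{t_l-t_{l'}}\,d\mu,$$
which is the integrated form of $\gamma_\sigma(B)$. The logarithmic mean is at least the geometric mean, so $\gamma(B)\le\chi(B)$.

**Lemma 8.** *Let $W\le\sum_kB_k/c_k$, where $B_k\ge0$, $c_k>0$, $\sum_kc_k=1$ and $\sum_k\langle B_k\rangle/c_k<\infty$. Then*
$$\mathsf L_n\le4\sum_kc_k^{-3}\int_0^1\min\Big\{\frac{\gamma(B_k)}M,\frac{\langle B_k\rangle}u\Big\}du .$$

*Proof.* Fix $y$ and compress by a finite-rank spectral projection of $\sigma(y)$, as in Theorem 1. This preserves the operator inequality and does not increase $\gamma_\sigma(B_k)$ or $\operatorname{tr}B_k$.

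For $B\ge0$, let $H(B)=D(\sigma+B\|\sigma)$. This function is nonnegative and convex. It is nondecreasing, because its gradient $\log(\sigma+B)-\log\sigma$ is positive. Since $\rho\le\sigma+W/M$, the quantity averaged in (2) satisfies
$$\operatorname{tr}W(\log\rho-\log\sigma)\le\operatorname{tr}\Big[W\,\nabla H\Big(\frac WM\Big)\Big]\le MH\Big(\frac{2W}M\Big)\le M\sum_kc_kH\Big(\frac{2B_k}{c_k^2M}\Big).$$
Moreover, $\sigma+uB$ dominates both $\sigma$ and $uB$, so
$$H(B)=\int_0^1(1-u)\gamma_{\sigma+uB}(B)\,du\le\int_0^1\min\Big\{\gamma_\sigma(B),\frac{\operatorname{tr}B}u\Big\}du .$$
Remove the compression by (F3), and integrate over $x$ and $y$. ∎

**Case I: $\alpha<2$.** Put $j=k-z_n$. By (5) and (12),
$$\langle B_k\rangle\lesssim\Gamma_ne^{-sj},\qquad\gamma(B_k)/M\lesssim\Gamma_ne^{(1-2s)j}.$$
The integral in Lemma 8 is therefore $\lesssim\Gamma_ne^{(1-2s)j}$ for $j\le0$, and $\lesssim\Gamma_n(1+j)e^{-sj}$ for $j>0$. Since $0<s<\frac12$ and $c_k^{-3}\lesssim(1+|j|)^6$, the sum is $\lesssim\Gamma_n$.

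**Case II: $\alpha=2$.** Apply Lemma 8 with the single term $W$. By (1) and (F4),
$$\mathsf L_n\le\frac{4\gamma(W)}M=\frac{4S^{2n}}M\,\mathbb E\Big[\frac{\Theta_n/2}{\sinh(\Theta_n/2)}\Big]\lesssim\frac{S^{2n}}Mn^{-b/2}\asymp\Gamma_n .$$
This proves Theorem 2. ∎

### C. Trace distance

By Theorem 1, $\mathsf V_n\le\sup_T\langle WT\rangle+M^{-1/2}$, where $T$ is admissible. Replacing $T$ by its positive part preserves admissibility and does not decrease $\langle WT\rangle$. We may therefore assume $T\ge0$.

**Case I: $\alpha<2$.** We first find projections $\Pi_k$, commuting with $\tau$ and not depending on $x$, such that
$$B_k=\Pi_kB_k\Pi_k,\qquad\operatorname{Tr}\tau\Pi_k\lesssim n^{-a/2}.$$

*Non-singular channels.* Take $\Pi_k=1$.

*Singular channels.* Let $\Lambda$ now be the tensor power of the operator in Definition 4, so that $\Lambda v_i=\lambda_iv_i$. Its spectral projections commute with almost every $\omega_x$, and hence with $\tau=\mathbb E\omega$. Choose the $e_l$ to be eigenvectors of $\Lambda$ as well. Then $e_l^*v_i\ne0$ implies $\Lambda e_l=\lambda_ie_l$.

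Let $\Pi_k$ be the spectral projection of $\Lambda\tau^{-1}$ on $[e^{k-1},e^{k+1}]$. By (13), $\Pi_kA_k=A_k$. By (F4),
$$\operatorname{Tr}\tau\Pi_k=\langle\omega\Pi_k\rangle=\mathbb P[|Z_n-k|\le1]\lesssim n^{-1/2}.$$

In both cases,
$$\langle B_kT\rangle^2\le\chi(B_k)\,\|(\tau\Pi_k)^{1/4}T(\tau\Pi_k)^{1/4}\|_2^2\le\chi(B_k)\,\langle\tau\Pi_kT^2\rangle\lesssim\frac{\chi(B_k)\,n^{-a/2}}M,$$
where the three steps use the Cauchy–Schwarz inequality, (F1) and admissibility. We also have $\langle B_kT\rangle\le\langle B_k\rangle$. Inserting (12) and the definition of $z_n$, with $j=k-z_n$, gives
$$\langle WT\rangle\le\sum_k\frac{\langle B_kT\rangle}{c_k}\lesssim\Gamma_n\sum_k(1+|j|)^2\min\big\{e^{-sj},e^{(\frac12-s)j}\big\}\lesssim\Gamma_n .$$

**Case II: $\alpha=2$.** Apply the Cauchy–Schwarz inequality to the matrix entries in the basis $(e_l)$, with weights $(t_l+t_{l'})/2$. By (1) and (F4),
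$$\langle WT\rangle^2\le S^{2n}\,\mathbb E\Big[\frac1{\cosh(\Theta_n/2)}\Big]\langle\tau T^2\rangle\lesssim\frac{S^{2n}n^{-b/2}}M\asymp\Gamma_n^2 .$$
This proves Theorem 3. ∎

## Appendix A: Proof of Lemma 1

Consider the pairs $(Y,C)$, where $Y$ does not depend on $x$, such that
$$\|Y\|_{1/s}\le1,\qquad\|C\|_\alpha<\infty,\qquad\begin{pmatrix}Y&W_X^{1/2}\\W_X^{1/2}&C_X\end{pmatrix}\ge0\quad\text{a.s.}$$
They form a closed convex subset of a reflexive Banach space.

If $W=\tau^{s/2}A\tau^{s/2}$, the polar decomposition gives $W^{1/2}=\tau^{s/2}A^{1/2}U$ with a partial isometry $U$. So $(\tau^s,U^*AU)$ is such a pair whenever $\|A\|_\alpha<\infty$. The set is therefore nonempty, and $\|C\|_\alpha$ attains a minimum on it, which is at most $e^{sI_\alpha}$.

For a minimizing pair, positivity gives $W^{1/2}=Y^{1/2}KC^{1/2}$ with a contraction $K$. Thus $W=Y^{1/2}KCK^*Y^{1/2}$. The operator $Y$ is injective because $\sigma$ is. The state $\tau\propto Y^{1/s}$ satisfies $S_\alpha(\tau)\le\|C\|_\alpha$, so it is a minimizer.

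Now let $\tau$ be any minimizer. Let $B=e^{\varepsilon h}$, where $h$ is bounded, self-adjoint and independent of $x$. Then
$$W=S\,(\tau^{s/2}B)(B^{-1}\omega^{1-s}B^{-1})(\tau^{s/2}B)^*.$$
The polar decomposition of $\tau^{s/2}B$ and the minimality of $\tau$ give
$$\|B\tau^sB\|_{1/s}\,\|B^{-1}\omega^{1-s}B^{-1}\|_\alpha\ge1,$$
with equality at $\varepsilon=0$. Both norms are differentiable, and the derivative of the product at $0$ is $2\operatorname{Tr}\tau h-2\langle\omega h\rangle$. This vanishes for all $h$, so $\mathbb E\omega=\tau$. ∎

## Appendix B: Proof of Lemma 2

Here $n=1$. We use (6) and Lemma 4, whose proofs do not rely on Lemma 2.

*Exponential tails.* The left tail is controlled by $\mathbb Ee^{-Z}\le1$. For the right tail, the hypothesis provides $\beta>\alpha$ and a state $\tau_1$ with $S_\beta(\tau_1)<\infty$, where $\tau_1=\sigma$ in Theorem 2. Put $s_1=1-1/\beta>s$. For $0\le Y\le1$, Hölder's inequality and (F1) give
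$$\langle WY\rangle\le S_\beta(\tau_1)\,\|\tau_1^{s_1/2}Y\tau_1^{s_1/2}\|_{1/s_1}\le S_\beta(\tau_1)\,\langle\tau_1Y\rangle^{s_1}.\tag{15}$$
Fix $k$ with $p_k>0$. Take $T$ from Lemma 4, and let $Y=(\Pi T\Pi)'$ as in (6), with $\Pi$ chosen as follows. Put $\eta=4e^{2-k}/p_k$.

- For Theorem 2, take $\Pi=1$. Then $\langle\tau_1Y\rangle\le e^{1-k}\le\eta$ by (9).
- For Theorem 3, let $\Pi$ be the spectral projection of $\mathbb ET$ on $[0,\eta]$. Then $\mathbb EY\le\eta$, so $\langle\tau_1Y\rangle\le\eta$. Condition (10) follows from $\operatorname{Tr}\hat\tau(1-\Pi)\le e^{-k}/\eta$ and $\mathbb EG\le e^{1-k}$.

Now (11) and (15) give $e^{-sk}p_k\lesssim(e^{-k}/p_k)^{s_1}$, that is,
$$p_k\lesssim e^{-(s_1-s)k/(1+s_1)}.$$
So the right tail of $Z$ is exponentially small.

*The mean.* For small real $\varepsilon$, let $\alpha'=1/(1-s-\varepsilon)$. By (1) and (F1),
$$S_{\alpha'}(\tau)=S\,\|\tau^{-\varepsilon/2}\omega^{1-s}\tau^{-\varepsilon/2}\|_{\alpha'}\le S\big(\mathbb Ee^{\varepsilon\alpha'Z}\big)^{1/\alpha'}=Se^{\varepsilon\mathbb EZ+O(\varepsilon^2)}.$$
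In either theorem, the optimality of $\alpha$ implies $S_{\alpha'}(\tau)\ge Se^{\varepsilon r}$ whenever $\alpha'\le2$. Letting $\varepsilon\uparrow0$ gives $\mathbb EZ\le r$. If $\alpha<2$, we may also let $\varepsilon\downarrow0$, which gives equality.

*Non-degeneracy.* If $Z=r$ almost surely, then
$$1=\langle W\rangle=S\,\mathbb Ee^{-sZ}\le Se^{-sR}.$$
This contradicts $\mathsf E>0$. ∎

## Appendix C: Proof of Lemma 6

### A. Single-letter estimates

For $n=1$, define
$$Y_u=\mathbb E\,\omega^{1+iu},\qquad\widetilde Y_u=\mathbb E\,\omega^{1/2}\tau^{iu}\omega^{1/2}.$$
We claim that, for some $c>0$, some $0<\delta\le1$ and all $|u|\le\delta$,
$$\chi(Y_u)\le e^{-cu^2}\ \text{ if }a=0,\qquad\chi(\widetilde Y_u)\le e^{-cu^2}\ \text{ if }b=1.\tag{16}$$

Since $\mathbb E\omega=\tau$, the identity
$$\mathbb E[\omega\,1_B(\log\omega)]=\tau^{1/2}\Xi(B)\tau^{1/2}$$
defines a positive operator-valued measure $\Xi$ on $\mathbb R$ with $\Xi(\mathbb R)=1$. The nonnegative bimeasure $\operatorname{Tr}[\tau^{1/2}\Xi(B)\tau^{1/2}\Xi(B')]$ is the law of an exchangeable pair $(\xi,\xi')$, and
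$$\chi(Y_u)=\mathbb Ee^{iu(\xi-\xi')}.$$
By (F4), the first claim follows if $\xi=\xi'$ almost surely forces $a=1$.

If $\xi=\xi'$ almost surely, then $\Xi(B)\tau^{1/2}(1-\Xi(B))=0$ for every Borel set $B$. So $\Xi(B)\tau^{1/2}$ is self-adjoint, and $\Xi(B)$ commutes with $\tau$. Since $\tau$ is injective, $\Xi(B)$ is then a projection. Thus $\Xi$ is the spectral measure of a self-adjoint operator, which we call $\log\Lambda$.

By the defining identity, almost surely the range of $\omega1_B(\log\omega)$ lies in that of $\Xi(B)$, simultaneously for all intervals $B$ with rational endpoints. Hence $\Lambda v_i=\lambda_iv_i$ for every $i$, so $a=1$.

For the second claim, let $A$ be bounded and independent of $x$. The Cauchy–Schwarz inequality, (4) and (F2) give
$$|\operatorname{Tr}A^*\widetilde Y_u|^2\le\langle A^*\omega^{1/2}A\omega^{1/2}\rangle\,\psi(u)\le\|\tau^{1/4}A\tau^{1/4}\|_2^2\,\psi(u).$$
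By duality, $\chi(\widetilde Y_u)\le\psi(u)$, and (F4) applies.

### B. Passage to $n$ letters

For block-diagonal $A$, let $\nu(A)=(\operatorname{Tr}\hat\tau^{-1}A^*A)^{1/2}$. This norm is monotone on positive operators and is unchanged by multiplication by $\hat\tau^{iu}$. Comparing matrix entries gives $\nu(\mathcal P(A))^2\le e\,\chi(A)$ for any $A$.

Let $g$ be a multiple of $(\sin(\delta z/2)/z)^2$ with $g\ge1$ on $[0,1]$. Then $g(z)=\int_{-\delta}^\delta\hat g(u)e^{iuz}du$ with $\hat g$ bounded.

*Item 1.* Since $e^{j+k}Q_{j+k}\le\omega\,g(\log\omega-j-k)$, we have
$$0\le e^k\hat\tau\,\mathbb EG\le\int_{-\delta}^\delta\hat g(u)e^{-iuk}\,\hat\tau^{-iu}\,\mathcal P(Y_u^{\otimes n})\,du .$$
By (16), the $\nu$-norm of the right side is $\lesssim\int e^{-cnu^2/2}du\lesssim n^{-1/2}$. Squaring proves item 1.

*Item 2.* If $b=0$, then $\mathbb E[\mathcal P(\omega^{1/2})^2]=\tau$ and $\nu(\tau)^2\le e$. If $b=1$, then $P_j\le g(\log\tau-j)$ gives
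$$0\le\mathbb E[\mathcal P(\omega^{1/2})^2]=\sum_jP_j\,\mathbb E[\omega^{1/2}P_j\omega^{1/2}]\,P_j\le\int_{-\delta}^\delta\hat g(u)\,\hat\tau^{-iu}\,\mathcal P(\widetilde Y_u^{\otimes n})\,du .$$
By (16), the $\nu$-norm is again $\lesssim n^{-1/2}$. ∎
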